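\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SW}{\mathtt{SW}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds for Learning Welfare-Maximizing Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for $d$ goods to buyers drawn from an unknown
distribution, and sees only what they buy. She seeks prices whose expected
demand is at most a supply vector $s$ and whose welfare is within $\alpha$ of
optimal. Roth, Slivkins, Ullman and Wu showed that polynomially many rounds
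suffice for unit-demand buyers and for strongly concave, H\"older continuous
valuations. We show that the optimal number of rounds, at confidence
$1-\delta$, is $\Theta(d\log(d/\delta)/\alpha^2)$. The upper bound holds for
arbitrary bounded valuations. The lower bound holds for unit-demand buyers who
disclose their valuations. More finely, for bundles in $[0,1]^d$ and every
supply vector $s_1\le\dots\le s_d\le1/8$, the optimal number of rounds is
$\Theta(\alpha^{-2}\max_j\min\{j,1/s_j\}\log(j/\delta))$.

These bounds concern randomized prices. If demand is Lipschitz, we learn a
single price vector in $\tilde O(d/\alpha^2)$ rounds, with only polylogarithmic
dependence on the Lipschitz constant. Finally, when supply cannot be
replenished, we show that the optimal regret over $T$ rounds is
$\Theta(\sqrt{dT})$, with no lower bound on the inventories.
\end{abstract}

\section{Introduction}

A store carries $d$ goods and can restock good $j$ at a rate of $s_j$ units per
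customer. Each customer looks at the posted prices and takes the bundle that he
likes best. The store records the bundle but never learns what it was worth to
him. It wants to maximize social welfare, the customers' value less the cost of
the goods, without selling anything faster than it can be restocked. How many
customers must it observe before it can set good prices?

Roth, Slivkins, Ullman and Wu~\cite{RSUW} introduced this problem and solved it
in polynomially many rounds for two classes of valuations. Their polynomial has
a large, unspecified degree, and they asked for a much smaller one.

The natural tool today is dual descent: raise the price of whatever is selling
too fast. Its standard guarantees deteriorate as the smallest supply rate tends
to zero, since a single purchase can then use up many rounds' worth of supply.
We show that this deterioration can be avoided, and we determine exactly how
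the difficulty depends on the supply.

\subsection{Our Contributions}

Values net of production costs are normalized to be at most $1$, and a buyer
may always buy nothing. For a distribution $\cD$ over price vectors, $x(\cD)$ is
the expected bundle sold and $\SW(\cD)$ is the expected welfare. The benchmark
$\OPT$ is the welfare of the best lottery over allocations that respects $s$ in
expectation, whether or not prices can implement it. Call $\cD$
\emph{$\alpha$-optimal} if
\[
x(\cD)\le s\qquad\text{and}\qquad \SW(\cD)\ge\OPT-\alpha .
\]
Throughout, $0<\alpha\le1$, $0<\delta\le1/16$, and $0<s_1\le\dots\le s_d$.
Algorithms must succeed with probability $1-\delta$. Lower bounds assume
$\alpha\le2^{-12}$, and all hidden constants are absolute.

\paragraph{Arbitrary valuations.}
Our main result is stated in terms of
\[
Q(s,\delta)=\max_{j\in[d]}\ \min\{j,1/s_j\}\,\ln(j/\delta)
\ \le\ \min\{d,1/s_1\}\,\ln(d/\delta).
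\]

\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] Suppose bundles lie in $[0,1]^d$ and, without loss of generality,
$s_d\le1$. For arbitrary valuations, an $\alpha$-optimal distribution can be
learned in $\lceil484\,Q(s,\delta)/\alpha^2\rceil$ rounds, with $O(d)$
arithmetic operations per round. For any set of bundles in $\R_+^d$, bounded or
not, and any $s$, the same holds with $d\ln(d/\delta)$ in place of
$Q(s,\delta)$.
\item[(b)] For every $s$ with $s_d\le1/8$, any algorithm that handles arbitrary
valuations on $[0,1]^d$ needs $\Omega(Q(s,\delta)/\alpha^2)$ rounds.
\item[(c)] If every $s_j=1/(8d)$, then $\Omega(d\ln(d/\delta)/\alpha^2)$ rounds
are needed already for unit-demand buyers, and also for increasing, Lipschitz,
$\frac12$-strongly concave valuations.
\end{itemize}
The lower bounds hold even if each buyer reveals his whole valuation.
\end{theorem}

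Thus the polynomial in the main theorem of~\cite{RSUW} can be taken to be
$O(d\log(d/\delta)/\alpha^2)$, this is best possible, and the unit-demand
hypothesis can be dropped.

\paragraph{A single price vector.}
Ties make randomization necessary in general~\cite{Hsu}. Say that demand is
\emph{$H$-Lipschitz} if each $x_j(p)$ is $H$-Lipschitz as a function of $p_j$.
For $\sigma$-strongly concave valuations on a convex set, this holds with
$H=1/\sigma$.

\begin{theorem}[Single price vector]\label{thm:single}\leavevmode
\begin{itemize}
\item[(a)] If demand is $H$-Lipschitz for a known $H$, an $\alpha$-optimal price
vector can be learned in
\[
O\!\left(\frac d{\alpha^2}\,\ln^4\frac{d\,(1+H/s_1^2)}{\alpha\delta}\right)
\]
rounds, with $O(d)$ evaluations of elementary functions per round.
\item[(b)] For $\sigma$-strongly concave valuations with $\sigma\le\alpha^4$,
learning an $\alpha$-optimal price vector takes
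$\Omega(d\ln(1/\sigma)/\alpha^2)$ rounds in the worst case.
\end{itemize}
\end{theorem}

Part (a) sharpens the divisible-goods theorem of~\cite{RSUW}, and by
Theorem~\ref{thm:main}(c) it is optimal up to logarithmic factors. (The
algorithm of~\cite{RSUW} keeps a margin $\mathrm{poly}(\alpha/d)$ below each
$s_j$, so in its range $\log(1/s_1)=O(\log(d/\alpha))$.) Part (b) shows that a
single vector is strictly harder to learn than a distribution.

\paragraph{Limited supply.}
Now let the seller own $Ts_j$ units of each good $j$ and face $T$ buyers. No
policy that respects the inventory has expected total welfare above
$T\cdot\OPT$.

\begin{theorem}[Limited supply]\label{thm:limited}\leavevmode
\begin{itemize}
\item[(a)] For arbitrary valuations, bundles and $s$, there is a deterministic
pricing policy that never exceeds the inventory and has expected total welfare
at least $T\cdot\OPT-3\sqrt{2dT}$.
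\item[(b)] There is a constant $C$ such that for all $T\ge Cd$ the following
holds for some $s$. Every policy that respects the inventory loses
$\Omega(\sqrt{dT})$, on some distribution of unit-demand buyers, against a
pricing policy that knows the distribution.
\end{itemize}
\end{theorem}

The guarantee in (a) includes the cost of learning. The corresponding result
of~\cite{RSUW} loses $\alpha T+O(\sqrt{T\log(T)/s_1})$ after a separate
learning phase.

\subsection{Our Techniques}

All three algorithms rest on the fact that a buyer never pays more than his
value. If quantities are measured relative to the supply rates, a markup $w_j$
therefore caps a purchase of good $j$ at $1/w_j$. A small floor under the markup
can thus replace the assumption that supply is large.

For Theorem~\ref{thm:main}, the part of the markup above the floor is the
reciprocal of the wealth of a gambler who bets that demand will fall short of
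supply. Bounded values keep this wealth away from zero, and Markov's inequality
turns that fact into exact feasibility. Estimating a mean by betting is a known
idea; see~\cite{WR}.

For Theorem~\ref{thm:single}, we need a point at which every coordinate of the
dual gradient is small. We work in phases, in the spirit of recursive
regularization~\cite{AZ,DD,Foster}. Those methods control the Euclidean norm of
the gradient, which would cost an extra factor of $d$ here. We instead penalize
an $\ell_1$-type distance and contract the gap that appears in Ekeland's
variational principle~\cite{Eke}. Each phase uses the hyperbolic mirror map
of~\cite{GHS}.

For Theorem~\ref{thm:limited}, the markup is inversely proportional to the
square of the stock on the shelf. This is the potential with which Audibert and
Bubeck~\cite{AB} removed a logarithm from bandit regret.

\subsection{Related Work}

Ji, Mehta and Telgarsky~\cite{JMT} replaced the two-layer approach
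of~\cite{RSUW} by a single dual problem. They treat a fixed population and a
Lipschitz convex cost, rather than hard supply constraints.

The closest work is on online resource allocation, where multiplicative dual
updates are standard~\cite{DJSW,AD,GM,BLM,GSW}. Teng and Wang~\cite{TW} learn
from purchases and output the uniform distribution over the prices they posted,
as we do. Faw, Singla and Wang~\cite{FSW} need just one pricing query per buyer
when every budget is $\Omega(\log(d/\alpha)/\alpha^2)$. In our notation, such
budget conditions amount to $\tilde O(1/(s_1\alpha^2))$ rounds. For indivisible
goods this becomes $\tilde O(d/\alpha^3)$ after discarding the goods with
$s_j<\alpha/d$. Theorem~\ref{thm:main} recovers the first bound and improves the
second. Several of these papers give multiplicative guarantees or allow
non-identical buyers, which we do not address. For unit demand, Euclidean dual
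descent already suggests the order $d/\alpha^2$; in that special case our
contribution is the tight bound under exact feasibility.

A single price vector can be learned from fully observed
valuations~\cite{Hsu,TW}. Teng and Wang~\cite[Section~1.4]{TW} ask whether
polynomially many pricing queries suffice under some quantitative form of
genericity. Theorem~\ref{thm:single} answers yes for i.i.d.\ buyers with bounded
values and additive error.

Our lower bounds adapt three known constructions: the goods indexed by bit
strings of Agrawal, Wang and Ye~\cite{AWY}; noisy binary search~\cite{KK}, used
for gradient lower bounds in~\cite{Foster}; and the rare marginal type of
Arlotto and Gurvich~\cite{AG}.

\subsection{Map of the Paper}

After the preliminaries, Sections~\ref{sec:main}, \ref{sec:single}
and~\ref{sec:limited} treat the three theorems in order. One technical lemma and
the last two lower bounds are proved in the appendix.

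\section{Model and Preliminaries}

Bundles lie in a set $\cF\subseteq\R_+^d$, and $c\in\R_+^d$ is a known cost
vector. In each round the seller posts $p\in\R_+^d$. A buyer with valuation
$v:\cF\to\R$ is drawn independently from an unknown distribution $\psi$, and the
seller observes a bundle $x$ maximizing $v(x)-\ip px$. We assume that maximizers
exist and that each buyer type breaks ties by some fixed measurable rule. The
welfare of the sale is $v(x)-\ip cx$.

\begin{assumption}\label{ass}
We have $0\in\cF$, $v(0)=0$, and $v(x)-\ip cx\le1$ for all $x\in\cF$.
\end{assumption}

If net values are bounded by a known $V$ instead, replace $\alpha$ by
$\alpha/V$. A \emph{lottery} is a joint distribution of $(v,x)$ with $v\sim\psi$
and $x\in\cF$. Then $\OPT\in[0,1]$ is the supremum of $\E[v(x)-\ip cx]$ over
lotteries with $\E x\le s$. In the limited-supply setting, a uniformly random
round of a feasible policy is such a lottery, which gives the upper bound
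$T\cdot\OPT$.

\paragraph{Normalized prices.}
For $w\in\R_{>0}^d$, to \emph{post $w$} means to post $p_j=c_j+w_j/s_j$. We
record a purchase $x$ as $r_j=x_j/s_j$ and write $\bar r(w)=\E r$. The supply
constraint becomes $\bar r\le\one$. The buyer's utility is
$v(x)-\ip cx-\ip wr$. It is nonnegative, so every purchase satisfies
\begin{equation}\label{eq:ir}
\ip wr\le1,\qquad\text{and in particular}\qquad r_j\le1/w_j .
\end{equation}
Let $U(w)\in[0,1]$ be the expected utility. It is convex. A buyer facing $u$
could buy what he buys at $w$, so
\begin{equation}\label{eq:sub}
U(u)\ge U(w)-\ip{\bar r(w)}{u-w}.
\end{equation}

\begin{lemma}[Weak duality]\label{lem:dual}
For every $w$ and every $\theta\in[0,1]$,
$\ \SW(w)\ge\theta\,\OPT+\ip w{\bar r(w)-\theta\one}$.
\end{lemma}
\begin{proof}
Each buyer could buy the bundle assigned to him by a feasible lottery, so
$U(w)\ge\OPT-\ip w\one$. Now use $\SW(w)=U(w)+\ip w{\bar r(w)}$ and
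$U(w)\ge\theta U(w)$.
\end{proof}

\paragraph{Tools for lower bounds.}
We use Pinsker's inequality and two other standard facts.
\begin{itemize}
\item[(I1)] Suppose $\psi$ and $\psi'$ differ by moving mass $e$ between two
types, whose probabilities are at least $q$ and $q'$ under both. Then
$\mathrm{KL}(\psi\|\psi')\le\chi^2(\psi\|\psi')\le e^2(1/q+1/q')$.
\item[(I2)] Suppose that, on average over $i$, $P_i(A_i)\ge1/2$ and
$P_i'(A_i)\le q\le1/2$. Then the average of $\mathrm{KL}(P_i\|P_i')$ is at least
$\frac12\ln\frac1{4q}$. This follows from data processing and joint convexity.
\end{itemize}
Several hard instances have $c=\frac12\one$ and buyers of \emph{type $(j,t)$},
with valuation
\begin{equation}\label{eq:types}
v(x)=\tfrac12\|x\|_1+t\,x_j-\tfrac\sigma2\|x\|_2^2,\qquad 0\le t,\sigma\le\tfrac12 .
\end{equation}
The \emph{null type} has $t=0$. For $\sigma=0$ and $\cF=\{0,e_1,\dots,e_d\}$,
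these are unit-demand buyers with positive values. For $\sigma>0$ and
$\cF=[0,1]^d$, they are increasing, $1$-Lipschitz in $\ell_1$, and
$\sigma$-strongly concave.

\section{An Optimal Algorithm for Arbitrary Valuations}\label{sec:main}

We describe the algorithm, show that its output is feasible, bound its welfare,
and then prove the matching lower bound.

Let $Q$ be $Q(s,\delta)$ or $d\ln(d/\delta)$, according to the case of
Theorem~\ref{thm:main}(a). Put $L_j=\ln(j/\delta)$, so that $2\le L_j\le Q$.
Call good $j$ \emph{scarce} if $jL_j\le Q$, and \emph{plentiful} otherwise. The
scarce goods form a prefix, so $\sum_{j\text{ scarce}}L_j\le Q$. Plentiful goods
exist only in the first case, where the definition of $Q$ gives
$r_j\le1/s_j\le Q/L_j$.

\paragraph{The algorithm.}
Set
\[
\gamma=\frac\alpha{11},\qquad \theta=1-\gamma,\qquad
N=\Big\lceil\frac{4Q}{\gamma^2}\Big\rceil,\qquad
\eta_j=\frac{\gamma L_j}Q,\qquad u_{1j}=\frac1{j^2}.
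\]
Let $a_j=2\eta_j$ for scarce goods and $a_j=0$ for plentiful goods. In round
$t=1,\dots,N$, post $w_t=a+u_t$, observe $r_t$, and update
\[
u_{t+1,j}=\frac{u_{tj}}{1-\eta_j(r_{tj}-\theta)} .
\]
Output the uniform distribution $\cD$ over $w_1,\dots,w_N$.

\medskip
We have $\eta_j\le\gamma$ and $\sum_{j\text{ scarce}}\eta_j\le\gamma$. For a
scarce good, $\eta_jr_{tj}\le1/2$ by~\eqref{eq:ir}. For a plentiful good,
$\eta_jr_{tj}\le\gamma$. So $u_{tj}$ stays positive and at most doubles in a
round. If $u_{tj}\ge2$, then $r_{tj}\le1/2\le\theta$ and $u_{tj}$ does not
increase. Hence $u_{tj}\le4$ always. Write $\bar r_t=\bar r(w_t)$.

\subsection{Feasibility}

\begin{lemma}\label{lem:feas}
We always have $\sum_tr_{tj}\le N$ for all $j$. With probability at least
$1-\delta\pi^2/12$, we also have $\sum_t\bar r_{tj}\le N$ for all $j$, that is,
$x(\cD)\le s$.
\end{lemma}
\begin{proof}
Note that $\ln(8j^4/\delta)\le4L_j\le\eta_j\gamma N$. Since $1/(1-y)\ge e^y$
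for $y<1$,
\[
\eta_j\sum_t(r_{tj}-\theta)\le\ln\frac{u_{N+1,j}}{u_{1j}}\le\ln(4j^2)\le\eta_j\gamma N .
\]
This is the first claim. Next, the conditional expectation of
$u_{tj}/u_{t+1,j}$ given the past is
$1-\eta_j(\bar r_{tj}-\theta)\le e^{-\eta_j(\bar r_{tj}-\theta)}$. Therefore
\[
\E\Big[\frac{u_{1j}}{u_{N+1,j}}\exp\Big(\eta_j\sum_t(\bar r_{tj}-\theta)\Big)\Big]\le1 .
\]
By Markov's inequality and $u_{N+1,j}\le4$, with probability at least
$1-\delta/(2j^2)$ we have
$\eta_j\sum_t(\bar r_{tj}-\theta)\le\ln(8j^4/\delta)\le\eta_j\gamma N$. Take a
union bound over $j$.
\end{proof}

\subsection{Welfare}

\begin{lemma}\label{lem:slack}
We always have $\sum_t\ip{w_t}{r_t-(1-3\gamma)\one}\ge-7\gamma N$.
\end{lemma}
\begin{proof}
For $y\le1/2$ we have $1/(1-y)\le1+y+2y^2$. Also $(r-\theta)^2\le r^2+1$ for
$r\ge0$, and $\theta-2\eta_j\ge1-3\gamma$. Hence
\[
\frac{u_{t+1,j}-u_{tj}}{\eta_j}\le
u_{tj}\big(r_{tj}-(1-3\gamma)\big)+2\eta_ju_{tj}r_{tj}^2 .
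\]
Sum over $t$ and $j$. The left side is at least
$-\sum_ju_{1j}/\eta_j\ge-Q/\gamma\ge-\gamma N$. In the last term, the plentiful
goods contribute at most $2\gamma\sum_t\ip{u_t}{r_t}\le2\gamma N$,
by~\eqref{eq:ir}. The scarce goods contribute at most
$\sum_{j\text{ scarce}}2\eta_j\sum_tr_{tj}\le2\gamma N$, by~\eqref{eq:ir} and
Lemma~\ref{lem:feas}. Thus
$\sum_t\ip{u_t}{r_t-(1-3\gamma)\one}\ge-5\gamma N$. Replacing $u_t$ by
$w_t=a+u_t$ loses at most $N\sum_ja_j\le2\gamma N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Each $\ip{w_t}{r_t}$ lies in $[0,1]$. By the Azuma--Hoeffding inequality,
$\sum_t\ip{w_t}{r_t-\bar r_t}\le\gamma N$ except with probability
$e^{-2\gamma^2N}\le\delta^8$. On this event Lemmas~\ref{lem:dual}
and~\ref{lem:slack} give
\[
\SW(\cD)\ge(1-3\gamma)\OPT-8\gamma\ge\OPT-\alpha .
\]
Feasibility is Lemma~\ref{lem:feas}, and $\delta\pi^2/12+\delta^8\le\delta$.
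\end{proof}

\subsection{The Matching Lower Bound}

Let $k$ attain the maximum in $Q(s,\delta)$, and put
\[
m=\min\{k,\lfloor1/(8s_k)\rfloor\},\qquad h=\lfloor\log_2(k/m)\rfloor,\qquad
\varepsilon=512\alpha\le1/8 .
\]
Then $Q(s,\delta)\le16m\ln(k/\delta)\le32m\ln(m/\delta)+16mh$. So
Theorem~\ref{thm:main}(b,c) follows from the next two lemmas. In both, the
algorithm sees $N$ independent valuations.

For $j\le k$, a \emph{lot} of good $j$ is $8ms_j\le1$ units of it. A buyer who
\emph{wants} a bundle $b$ has $v(x)=1$ if $x\ge b$ and $v(x)=0$ otherwise. With
these buyers we take $c=0$, and all remaining probability goes to the null
valuation $v\equiv0$.

\begin{lemma}
Any algorithm needs $N=\Omega(m\ln(m/\delta)/\alpha^2)$. If every $s_j=1/(8d)$,
so that $m=d$, this also holds for either family in~\eqref{eq:types}.
\end{lemma}
\begin{proof}
Instances are indexed by $\omega\in\{0,1\}^m$. For $j\le m$, buyer $j$ arrives
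with probability $q_j=(1+\varepsilon\omega_j)/(4m)$ and wants one lot of good
$j$. Let $a_j$ be the probability that he gets it under the output prices, and
let $\phi(a)=a$. For the second claim, let buyer $j$ instead have type
$(j,\frac12)$, with all other buyers null. Then let $a_j$ be his expected
purchase of good $j$, and let $\phi(a)=a/2-\sigma a^2/2$.

In each case $a_j$ is a function of the output alone. Feasibility forces
$a_j\le a_j^*:=1/(2+2\varepsilon\omega_j)$. Moreover,
$\SW\le\sum_jq_j\phi(a_j)$, $\OPT\ge\sum_jq_j\phi(a_j^*)$, and $\phi'\ge1/4$ on
$[0,\frac12]$.

Let $J=\{j:a_j>1/(2+2\varepsilon)\}$. On success, $J$ avoids the support of
$\omega$. Each $j\notin J$ with $\omega_j=0$ has $a_j^*-a_j\ge\varepsilon/4$,
and so loses welfare at least $\varepsilon/(64m)=8\alpha/m$. On success there
are therefore at most $m/8$ such $j$.

For each of the $m2^{m-1}$ pairs $(\omega,j)$ with $\omega_j=0$, let
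$A_{\omega,j}$ be the event that $J$ contains $j$ and avoids the support of
$\omega$. By the previous paragraph, the average of $P_\omega(A_{\omega,j})$ is
at least $\frac34(1-\delta)\ge\frac12$. For fixed $\omega'$, the events
$A_{\omega'-e_j,j}$ are disjoint, and each implies failure at $\omega'$. So the
average of $P_{\omega+e_j}(A_{\omega,j})$ is at most $2\delta/m$. By (I1),
neighboring instances have divergence at most $\varepsilon^2/(2m)$ per sample.
Now (I2) gives
\[
\frac{N\varepsilon^2}{2m}\ge\frac12\ln\frac m{8\delta}\ge\frac18\ln\frac m\delta .\qedhere
\]
\end{proof}

\begin{lemma}
Any algorithm needs $N=\Omega(mh/\alpha^2)$.
\end{lemma}
\begin{proof}
Assume $h\ge1$ and let $n=mh$. From the first $k$ goods form $m$ groups of
$2^h$ goods. Give each group its own block of $h$ indices from $[n]$, and label
its goods by the bit strings $y$ on that block. For $i\in[n]$ and
$b\in\{0,1\}$, buyer $(i,b)$ wants one lot of each good in the group of $i$
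whose label has $y_i=b$. In instance $\omega\in\{0,1\}^n$ he arrives with
probability $(1+\varepsilon b\omega_i)/(4n)$.

Let $a_{ib}$ be the probability that the output prices serve him, and put
$z_{ib}=(1+\varepsilon b\omega_i)a_{ib}$. The constraint for good $y$ gives
$\sum_iz_{i,y_i}\le h/2$, with the sum over its block. Choosing the worst $y$ in
each group, feasibility implies $\sum_{i\le n}\max_bz_{ib}\le n/2$. Hence
\[
\SW=\frac1{4n}\sum_i(z_{i0}+z_{i1})\le\frac14-\frac1{4n}\sum_i|z_{i0}-z_{i1}| .
\]
Taking all $z_{ib}=\frac12$ shows $\OPT\ge\frac14$. So on success the average of
$|z_{i0}-z_{i1}|$ is at most $4\alpha$, and the average of $a_{i1}$ is at least
$(\frac12-4\alpha)/(1+\varepsilon)\ge\frac25$.

Put $\ell_i(\omega)=\min\{|z_{i0}-z_{i1}|,\varepsilon\}$. On average over $i$
and $\omega$, we have $\E_\omega\ell_i(\omega)\le4\alpha+\varepsilon/16$ and
$\E_\omega a_{i1}\ge3/8$. Let $\omega^i$ be $\omega$ with bit $i$ flipped. Every
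output satisfies $\ell_i(\omega)+\ell_i(\omega^i)\ge\varepsilon a_{i1}$. Let $V$
be the largest total variation distance between $P_\omega$ and $P_{\omega^i}$.
Then $\E_\omega\ell_i(\omega^i)\le\E_{\omega^i}\ell_i(\omega^i)+\varepsilon V$,
and averaging gives
\[
2(4\alpha+\varepsilon/16)+\varepsilon V\ge3\varepsilon/8 .
\]
Thus $V\ge1/8$. By (I1) and Pinsker's inequality,
$V^2\le N\varepsilon^2/(4n)$.
\end{proof}

\section{Learning a Single Price Vector}\label{sec:single}

This section proves Theorem~\ref{thm:single}(a). Each $\bar r_j$ is
$H'$-Lipschitz in $w_j$, where $H'=H/s_1^2$. Set
\begin{gather*}
\beta=\frac\alpha8,\qquad a=\frac{3\beta}d,\qquad
\zeta=\frac\beta{2(H'+d)},\qquad \tau=\frac{\delta\beta\zeta}{34d},\qquad
\Lambda=\ln\frac5\tau,\\
R=\lceil4\Lambda\rceil,\qquad \varepsilon=\frac\beta{6R},\qquad
\eta=\frac\varepsilon{80d},\qquad n=\Big\lceil\frac{4\Lambda}{\eta\varepsilon}\Big\rceil .
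\end{gather*}
Let $f(y)=y+(\ln y)/d$. On the box $W=[a,2]^d$, define a distance and a
regularized dual function:
\[
\Delta(z,u)=\sum_j|f(z_j)-f(u_j)|,\qquad
G(w)=U(w)+\sum_j\big(w_j-2\beta f(w_j)\big).
\]
The distance is not convex in $u$. However, $G+\lambda\Delta(z,\cdot)$ is convex
for $0\le\lambda\le\beta$, because $f$ is concave and so
$-\beta f+\lambda|f-f(z_j)|$ is a maximum of two convex functions. We measure
progress by the \emph{gap}
\[
\Gamma_\lambda(z)=\max_{u\in W}\big[G(z)-G(u)-\lambda\Delta(z,u)\big]\ \ge0,
\]
which is nonincreasing in $\lambda$. The inner layer below takes an approximate
proximal step, and the outer layer uses such steps to shrink the gap
geometrically. Lipschitz continuity is needed only at the very end.

\subsection{Inner Layer: One Proximal Step}

The routine $\textsc{Phase}(z,\lambda)$ runs for $n$ rounds, starting from
$S_1=0\in\R^d$. In round $t$ it posts $w_{tj}=z_j+\tau\sinh S_{tj}$, observes
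$r_t$, and computes the target rates
\[
b_{tj}=1-\big(2\beta-\lambda\,\mathrm{sgn}(w_{tj}-z_j)\big)f'(w_{tj}).
\]
It then sets $S_{t+1,j}$ to $S_{tj}+\eta(r_{tj}-b_{tj})$, clipped so that
$w_{t+1,j}\in[\max\{a,z_j/2\},2]$. It returns $z'=\frac1n\sum_tw_t\in W$.

The error of this routine is proportional to the distance traveled, apart from a
term whose mean is negligible. The proof is in Appendix~\ref{app:single}.

\begin{lemma}\label{lem:phase}
Let $z\in W$ and $\varepsilon\le\lambda\le\beta$. There is a random variable
$\xi$ with $\E\xi\le2d\tau$ such that, simultaneously for all $u\in W$ with
$u\ge z/2$,
\[
G(z')+(\lambda-\varepsilon)\Delta(z,z')\le G(u)+(\lambda+\varepsilon)\Delta(z,u)+\xi .
\]
\end{lemma}

\subsection{Outer Layer: Contracting the Gap}

Start from any $z^0\in W$. For $i=0,\dots,R-1$, let
$z^{i+1}=\textsc{Phase}(z^i,(6i+5)\varepsilon)$. Output $z^R$. This takes
$Rn=O(d\Lambda^4/\alpha^2)$ rounds.

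\begin{lemma}\label{lem:gap}
$\E\,\Gamma_\beta(z^R)\le17d\tau$.
\end{lemma}
\begin{proof}
Fix $i$. Write $z=z^i$, $z'=z^{i+1}$, $\nu=6i\varepsilon$ and
$\mu=\nu+6\varepsilon\le\beta$. Let $P=G(z)-G(z')$ and $D=\Delta(z,z')$. Let $u$
be the midpoint of $z$ and a maximizer in $\Gamma_\mu(z)$. Then $u\ge z/2$, and
convexity gives $G(u)+\mu\Delta(z,u)\le G(z)-\frac12\Gamma_\mu(z)$. By
Lemma~\ref{lem:phase},
\begin{equation}\label{eq:progress}
P\ge(\nu+4\varepsilon)D+\tfrac12\Gamma_\mu(z)-\xi .
\end{equation}
By definition $P\le\Gamma_\nu(z)+\nu D$, so
$4\varepsilon D\le\Gamma_\nu(z)-\frac12\Gamma_\mu(z)+\xi$. Using the triangle
inequality for $\Delta$, then~\eqref{eq:progress}, and then this bound on $D$,
\begin{align*}
\Gamma_\mu(z')&\le\Gamma_\mu(z)-P+\mu D
\le\tfrac12\Gamma_\mu(z)+2\varepsilon D+\xi\\
&\le\tfrac14\Gamma_\mu(z)+\tfrac12\Gamma_\nu(z)+\tfrac32\xi
\le\tfrac34\Gamma_\nu(z)+\tfrac32\xi .
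\end{align*}
Initially $\Gamma_0(z^0)\le1+2d+2\beta\ln(2/a)\le5d$. Taking expectations and
iterating gives $\E\,\Gamma_\beta(z^R)\le5d(3/4)^R+12d\tau\le17d\tau$.
\end{proof}

\subsection{Wrap-up: From a Small Gap to Good Prices}

\begin{proof}[Proof of Theorem~\ref{thm:single}(a)]
Write $z=z^R$. By Lemma~\ref{lem:gap} and Markov's inequality,
$\Gamma_\beta(z)\le\beta\zeta/2$ with probability at least $1-\delta$. Assume
this event.

\emph{Feasibility.} If $z_j\ge1$, then $\bar r_j(z)\le1$ by~\eqref{eq:ir}.
Otherwise $u=z+\zeta e_j$ lies in $W$. By~\eqref{eq:sub} and $f'\ge1$,
\[
\beta\zeta/2\ge G(z)-G(u)-\beta\Delta(z,u)\ge\zeta\big(\bar r_j(u)-1+\beta\big).
\]
Hence $\bar r_j(z)\le1-\beta/2+H'\zeta\le1$.

\emph{Welfare.} We claim that $\bar r_j(z)\ge1-4\beta-4\beta/(dz_j)$. This is
trivial if $z_j\le4\beta/d$. Otherwise $u=z-\zeta e_j$ lies in $W$ and
$u_j\ge\frac34z_j$. As before,
\[
\beta\zeta/2\ge G(z)-G(u)-\beta\Delta(z,u)\ge\zeta\big(1-\bar r_j(u)-3\beta f'(u_j)\big).
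\]
The claim follows from $3\beta f'(u_j)\le3\beta+4\beta/(dz_j)$ and
$H'\zeta\le\beta/2$. Lemma~\ref{lem:dual} with $\theta=1-4\beta$ now gives
$\SW(z)\ge(1-4\beta)\OPT-4\beta\ge\OPT-\alpha$.
\end{proof}

\section{Limited Supply: Proof of Theorem~\ref{thm:limited}(a)}\label{sec:limited}

\paragraph{The policy.}
In normalized units the seller owns $T$ of each good. Let
$\gamma=\min\{1,\sqrt{2d/T}\}$. She puts $Y_{0j}=\gamma T$ of good $j$ on the
shelf and releases the rest at a constant rate. In round $t$ she restocks, posts
$w_t$, and records the sale:
\[
Z_{tj}=Y_{t-1,j}+(1-\gamma),\qquad w_{tj}=\frac{2T}{Z_{tj}^2},\qquad
Y_{tj}=Z_{tj}-r_{tj}.
\]

\paragraph{Feasibility.}
We have $Z_{tj}\le T$, so~\eqref{eq:ir} gives
$r_{tj}\le Z_{tj}^2/(2T)\le Z_{tj}/2$. The shelf is therefore never emptied, and
$\sum_tr_{tj}\le T$.

\paragraph{Welfare.}
If $T<2d$, the claimed bound is negative and holds trivially. Otherwise, fix a
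good, drop its index, and let $\Phi(y)=2T/y$. Then
\[
\Phi(Y_{t-1})-\Phi(Z_t)\ge(1-\gamma)w_t,\qquad
\Phi(Y_t)-\Phi(Z_t)=w_tr_t+\frac{w_tr_t^2}{Y_t}\le w_tr_t+\frac{2r_t}{Z_t}.
\]
The first inequality is convexity. The second uses $w_tr_t\le1$ and
$Y_t\ge Z_t/2$. Note that $2r_t/Z_t=\sqrt{2/T}\sqrt{r_t}\sqrt{w_tr_t}$.
Telescope, sum over the goods, and apply Cauchy--Schwarz with
$\sum_{t,j}r_{tj}\le dT$ and $\sum_t\ip{w_t}{r_t}\le T$. This gives
\[
\sum_t\ip{w_t}{r_t-(1-\gamma)\one}\ge-\frac{2d}\gamma-\sqrt{\frac2T}\sqrt{dT\cdot T}
=-2\sqrt{2dT}.
\]
By Lemma~\ref{lem:dual}, the expected total welfare is at least
$(1-\gamma)T\cdot\OPT-2\sqrt{2dT}\ge T\cdot\OPT-3\sqrt{2dT}$. \qed

\section{Conclusions and open questions}

We have determined, up to constant factors, the number of rounds needed to learn
welfare-maximizing randomized prices and the worst-case regret under limited
supply. In both problems, observing purchases is as good in the worst case as
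observing valuations.

Our bounds for a single price vector do not match exactly. The upper bound has
the fourth power of a logarithm and the lower bounds have the first. We do not
know which power is correct. The question of~\cite{RSUW} about revenue
maximization is also untouched, since Lemma~\ref{lem:dual} is specific to
welfare.

\appendix

\section{Missing Proofs of Section~\ref{sec:single}}\label{app:single}

\subsection{Proof of Lemma~\ref{lem:phase}}

In Steps 1--3 we fix a good and drop its index. Write $w(S)=z+\tau\sinh S$ and
$g_t=r_t-b_t$. Since $w_t\ge a$, we have $|b_t|\le1$ and $r_t\le1/a$. Since
$\eta\le a/16$, it follows that $|\eta g_t|\le1/8$. Throughout the allowed range
of $S$,
\[
|S|\le\Lambda,\qquad w'(S)=\tau\cosh S\le\tau+|w(S)-z|\le2w(S).
\]
Define
\[
\rho(S)=\frac{\tau\cosh S+|u-z|}{w(S)},\qquad\rho_t=\rho(S_t).
\]
Then $|(\ln\rho)'|\le3$, so $\rho$ varies by a factor of less than $2$ along one
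step.

\paragraph{Step 1: weighted demand is small.}
Let $A(S)=\int_0^S\rho$. We claim that
\[
A(S_{t+1})-A(S_t)\ge\eta\rho_t(r_t/2-3).
\]
If $r_t\le2$, this holds because $S$ falls by at most $\eta$, so the left side
is at least $-2\eta\rho_t$. If $r_t>2$, then $w_t<1/2$ by~\eqref{eq:ir}. The
step is upward, and it is not clipped since $(\ln w)'\le2$. The left side is
then at least $\eta\rho_t(r_t-1)/2$. This proves the claim. Summing it,
\begin{equation}\label{eq:calib}
\eta\sum_tr_t\rho_t\le6\eta\sum_t\rho_t+\frac2a\big(\tau\cosh S_{n+1}+\Lambda|u-z|\big).
\end{equation}

\paragraph{Step 2: mirror descent.}
The convex function $\Phi(S)=\tau\cosh S-(u-z)S$ is minimized where $w(S)=u$.
This point is in the allowed range, so clipping does not increase $\Phi$. By
Taylor's theorem,
\[
\Phi(S_{t+1})\le\Phi(S_t)+\eta g_t(w_t-u)+\eta^2g_t^2\,\tau\cosh S_t .
\]
Since $g_t^2\le2r_t^2+2\le(2r_t+4)/w_t$, summing gives
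\begin{equation}\label{eq:md}
\sum_tg_t(u-w_t)\le\frac{\tau-\tau\cosh S_{n+1}+\Lambda|u-z|}\eta
+\eta\sum_t(2r_t+4)\frac{\tau\cosh S_t}{w_t}.
\end{equation}

\paragraph{Step 3: from observed to expected demand.}
For $|y|\le1/2$ we have $e^{y-y^2}\le1+y$. So for either sign,
$\exp(\pm\eta(r_t-\bar r_t)-\eta^2r_t^2)$ has conditional expectation at most
$1$. Consequently
\[
M=\exp\Big(\eta\Big|\sum_t(\bar r_t-r_t)\Big|-\eta^2\sum_tr_t^2\Big)
\]
has $\E M\le2$. Using $\ln M\le\Lambda+\tau M$, $|u-z|\le2$ and
$r_t^2\le r_t/w_t$,
\begin{equation}\label{eq:conc}
(u-z)\sum_t(\bar r_t-r_t)\le\frac{\Lambda|u-z|+2\tau M}\eta+\eta\sum_tr_t\frac{|u-z|}{w_t}.
\end{equation}
Put $Y=\sum_t(\bar r_t-r_t)(z-w_t)+\tau(1+2M)/\eta$. It does not depend on $u$,
and $\E Y\le5\tau/\eta$. The last terms of~\eqref{eq:md} and~\eqref{eq:conc}
total at most $\eta\sum_t(2r_t+4)\rho_t$. Add the two inequalities and
apply~\eqref{eq:calib}. Since $4/a\le1/\eta$, the terms in $\cosh S_{n+1}$ have
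a nonpositive sum, and we obtain
\begin{equation}\label{eq:coord}
\sum_t(\bar r_t-b_t)(u-w_t)\le Y+\frac{3\Lambda|u-z|}\eta+16\eta\sum_t\rho_t .
\end{equation}
Let $B(q)=q-1-\ln q\ge0$. We have $|q-1|\le B(q)+|\ln q|$, and
$|w-z|/w\le2|\ln(w/z)|$ for $w\ge z/2$. Therefore
\begin{equation}\label{eq:rho}
\rho_t\le\frac\tau a+\frac{2|w_t-z|}{w_t}+\Big|\frac u{w_t}-1\Big|
\le\frac\tau a+5\Big|\ln\frac{w_t}z\Big|+\Big|\ln\frac uz\Big|+B\Big(\frac u{w_t}\Big).
\end{equation}

\paragraph{Step 4: summing over the goods.}
Let $G_\lambda=G+\lambda\Delta(z,\cdot)$. Its separable part in coordinate $j$
has subgradient $b_{tj}$ at $w_{tj}$, and it is the sum of a convex function and
$-\beta f$. The Bregman divergence of $-\beta f$ is $(\beta/d)B(u_j/w_{tj})$.
With~\eqref{eq:sub}, this gives
\[
G_\lambda(w_t)-G_\lambda(u)\le
\sum_j\Big[(\bar r_{tj}-b_{tj})(u_j-w_{tj})-\frac\beta d\,B\Big(\frac{u_j}{w_{tj}}\Big)\Big].
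\]
Average over $t$ and insert~\eqref{eq:coord} and~\eqref{eq:rho}. The terms in
$B$ can be dropped because $16\eta\le\beta/d$. Both $|y-y'|$ and
$|\ln(y/y')|/d$ are at most $|f(y)-f(y')|$. Hence
\[
\frac1n\sum_tG_\lambda(w_t)-G_\lambda(u)\le
\xi+\Big(\frac{3\Lambda}{\eta n}+16\eta d\Big)\Delta(z,u)+\frac{80\eta d}n\sum_t\Delta(z,w_t),
\]
where $\xi=\frac1n\sum_jY_j+16\eta d\tau/a$ satisfies $\E\xi\le2d\tau$. The
coefficient of $\Delta(z,u)$ is at most $\varepsilon$, and
$80\eta d=\varepsilon$. Thus
$\frac1n\sum_tG_{\lambda-\varepsilon}(w_t)\le G_{\lambda+\varepsilon}(u)+\xi$.
The lemma follows from the convexity of $G_{\lambda-\varepsilon}$. \qed

\subsection{Proof of Theorem~\ref{thm:single}(b)}

Let $\varepsilon=512\alpha$, $q=1/(4d)$, $s_j=q(1+\varepsilon/2)$ and
$M=\lfloor1/(8\sigma)\rfloor$. Draw each $t_j$ independently and uniformly from
$\{\frac18+i\sigma:1\le i\le M\}$. Use the types~\eqref{eq:types} on $[0,1]^d$.
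Type $(j,\frac12)$ has probability $q$, the \emph{marginal} type $(j,t_j)$ has
probability $\varepsilon q$, and all other buyers are null. Demand and welfare
separate across goods. At markup $\mu_j=p_j-c_j$, type $(j,t)$ buys
$(t-\mu_j)/\sigma$ units of good $j$, clipped to $[0,1]$.

Let $I(t)=(t-\sigma,t)$; these windows are disjoint. If $\mu_j\le t_j-\sigma$,
good $j$ is oversold. If $\mu_j\ge t_j$, its welfare falls short of its optimum
by at least $\varepsilon q/16=8\alpha/d$, since the marginal type could have
received half a unit. So a successful output has $\mu_j\in I(t_j)$ for at least
$7d/8$ goods. We may therefore fix $j$ and the other thresholds so that, for
uniform $t=t_j$, the output has $\mu_j\in I(t)$ with probability at least $3/4$.

Consider two modified oracles. Under $P_t$, the marginal buyer of good $j$ acts
as type $(j,\frac12)$ when $\mu_j<t$ and as the null type otherwise. Under $P'$,
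he always acts as the null type. Over $N$ rounds, (I1) and the chain rule give
$\mathrm{KL}(P_t\|P')\le N\varepsilon^2/(2d)$.

Let $A_t$ be the event that $\mu_j\in I(t)$ in the output or in more than
$d/\varepsilon$ queries. The true oracle differs from $P_t$ only when the
marginal buyer meets a query in $I(t)$. Among the first
$\lfloor d/\varepsilon\rfloor$ such queries, this happens with probability at
most $1/4$. So $P_t(A_t)\ge1/2$ on average over $t$. At most $1+N\varepsilon/d$
of the events $A_t$ can occur together, so
$P'(A_t)\le(1+N\varepsilon/d)/M$ on average.

If $1+N\varepsilon/d\le\sqrt M$, then (I2) gives
$N\varepsilon^2/(2d)\ge\frac12\ln(\sqrt M/4)=\Omega(\ln(1/\sigma))$. Otherwise
$N=\Omega(d\sigma^{-1/2}/\alpha)$. This also suffices, because
$\sigma^{-1/2}\ge\sigma^{-1/4}/\alpha\ge\ln(1/\sigma)/(4\alpha)$. \qed

\section{Proof of Theorem~\ref{thm:limited}(b)}

Let $\kappa=10^4$, $C=16\kappa^2$ and $m=\lfloor\sqrt{T/(4d)}\rfloor\ge2\kappa$.
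The seller has $m^2$ units of each good. Use the unit-demand
types~\eqref{eq:types}, and draw $\omega\in\{-1,1\}^d$ uniformly. The
\emph{high} type $(j,\frac12)$ has probability $(m^2+\omega_j\kappa m)/T$. The
\emph{low} type $(j,\frac14)$ has probability $m/T$. The null type has the
remaining probability, which is at least $1/2$.

Let $X_j$ and $X_j'$ count the high and low buyers of good $j$. Put $V_j=m^2/2$
if $\omega_j=1$, and $V_j=\E_\omega[X_j/2+X_j'/4]$ if $\omega_j=-1$.

\paragraph{A seller who knows $\omega$.}
She uses markup $3/8$ if $\omega_j=1$ and markup $1/8$ otherwise, and raises the
markup to $1$ once the good is sold out. Her welfare from good $j$ falls short
of $V_j$ by at most $\frac12\E(m^2-X_j)^+$ or $\frac12\E(X_j+X_j'-m^2)^+$,
respectively. In each case the count is binomial, its mean is at most $2m^2$,
and it must deviate from that mean by at least $(\kappa-1)m$ to contribute. Its
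fourth central moment is at most $14m^4$. Since $(y-b)^+\le y^4/b^3$ for $b>0$,
the shortfall is at most $7m/(\kappa-1)^3\le m/(1000\kappa^2)$.

\paragraph{Any seller who does not.}
If $\omega_j=1$, each unit of good $j$ sold to a low buyer of $j$ loses $1/4$
relative to $V_j$. If $\omega_j=-1$, each low buyer of $j$ who does not get it
loses $1/4$. Fix the other signs. By (I1), the two values of $\omega_j$ have
divergence at most
\[
(2\kappa m/T)^2\,(2T/m^2+2)\le10\kappa^2/T
\]
per buyer. So in every round $t\le1+T/(20\kappa^2)$, the two distributions of
the posted prices are within total variation $1/2$. In such a round, with
probability at least $1/4$ over $\omega_j$ and the history, the prices would
treat a low buyer of $j$ in the losing way. The expected shortfall relative to
$V_j$ is therefore at least
\[
\frac T{20\kappa^2}\cdot\frac mT\cdot\frac14\cdot\frac14=\frac m{320\kappa^2}.
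\]
Summing over the goods, the informed seller is ahead by
$\Omega(dm)=\Omega(\sqrt{dT})$ on average over $\omega$, and hence for some
$\omega$. \qed

\end{document}
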